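\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title{Long Chains in Fishburn Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{depth} of an interval order is the length of the longest increasing
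chain in its Fishburn matrix. Interval orders of depth one are counted by the
Catalan numbers, and all interval orders by the Fishburn numbers. Jelínek has
proposed to study the classes that lie in between.

In this paper, we first enumerate these classes asymptotically. For every fixed
$k$, the number of interval orders of size $n$ and depth at most $k$ is
asymptotic to $c_k(1-2^{-1/k})^{-2n}n^{-\theta_k}$, where $\theta_k$ is given by
the Dirichlet eigenvalue of an explicit spherical simplex. The generating
function by size and magnitude is not D-finite for any $k\ge2$, and for $k=2$
neither is the generating function by size alone.

We then solve Ulam's problem for interval orders. A uniformly random interval
order of size $n$ has depth $2\sqrt N+N^{1/6}\chi_n$, where
$N=6(\ln 2)^2n/\pi^2$ and $\chi_n$ converges in distribution to
$\sup_u(\cA(u)-(1-\ln2)u^2)$, with $\cA$ the Airy process.
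\end{abstract}

\section{Introduction}

The Catalan numbers count semiorders, that is, posets representable by intervals
none of which is nested in another. If nesting is allowed, we obtain the
interval orders, which are counted by the Fishburn numbers $F_n$. The same
numbers count Fishburn matrices, ascent sequences, and matchings without
neighbor nestings~\cite{Fishburn,BMCDK,Stoimenow}. The two sequences are far
apart: the first grows like $4^nn^{-3/2}$, while Zagier~\cite{Zagier} showed
that the second grows like $n!\,(6/\pi^2)^n\sqrt n$.

A natural hierarchy leads from one to the other. Let $F_{n,k}$ be the number of
interval orders of size $n$ that can be represented without $k+1$ mutually
nested intervals, or equivalently, the number of Fishburn matrices of weight $n$
with no increasing chain of length $k+1$. The least admissible $k$ is the
\emph{depth} of the order, a parameter that goes back to
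Fishburn~\cite{Fishburn}. Jelínek~\cite{Jelinek}, having explained how the
Catalan case $k=1$ sits inside the Fishburn family, proposed the classes with
$k\ge2$ for further study. Klavík, Otachi and Šejnoha~\cite{KOS} studied the
corresponding graphs algorithmically, and gave an encoding with $O(n\log k)$
bits. To our knowledge, neither the growth rate of $F_{n,k}$ for any $k\ge2$
nor the typical depth of an interval order has been determined.

For permutations, the analogous hierarchy is the subject of three classical
theorems. Regev~\cite{Regev} found the asymptotic number of permutations with no
increasing subsequence of length $k+1$. Gessel~\cite{Gessel} showed that their
generating function is D-finite. Baik, Deift and Johansson~\cite{BDJ} solved
Ulam's problem by finding the limit law of the longest increasing subsequence.
Nestings in matchings behave in the same way~\cite{BaikRains,CDDSY}. All these
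results rest on exact determinantal formulas. No such formula is known for
Fishburn matrices, where every row and every column is required to be nonzero.

The aim of this paper is to answer the three questions for interval orders. It
turns out that the requirement on rows and columns changes all three answers.
The growth rate of $F_{n,k}$ is $(1-2^{-1/k})^{-2}$, and the polynomial
correction comes from a cone which is not a Weyl chamber; for instance,
\[
 F_{n,2}\sim c\,(6+4\sqrt2)^n\,n^{-1-\pi/\arccos(2^{-1/4})}.
\]
D-finiteness fails as soon as we leave the Catalan case. Finally, the depth of a
random interval order is about $1.0809\sqrt n$, with fluctuations of order
$n^{1/6}$. Their law is the supremum of the Airy process minus the parabola
$(1-\ln 2)u^2$, whereas for matchings the parabola is $u^2$ and one obtains the
GOE Tracy--Widom law. The limit laws previously found for Fishburn matrices
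concern statistics such as the dimension or the weight of a row, and they are of
classical type, such as Gaussian or Poisson~\cite{HJ,HJS}.

We rely on several existing tools. Growth diagrams~\cite{Kratt} turn a matrix
into a walk, to which we adapt the theory of walks in cones of Denisov and
Wachtel~\cite{DW15,DW19}. The use of irrational exponents to rule out
D-finiteness follows Bostan, Raschel and Salvy~\cite{BRS}. Suprema of the Airy
process minus a curve are known to govern last passage percolation towards a
deterministic boundary~\cite{Johansson,CLW}, and our task is to show that a
random Fishburn matrix behaves like such a model.

We begin with the definition of depth (Subsection~\ref{ssec-depth}) and its
translation into partitions (Subsection~\ref{ssec-part}). In
Section~\ref{sec-models}, we describe two random models, one for matrices of
bounded depth and one for typical matrices. In Section~\ref{sec-main}, we state
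and prove the main results. In Section~\ref{sec-remarks}, we show that the
equidistribution results of~\cite{Jelinek} do not extend to the intermediate
classes, which answers a question raised there. Throughout, $c$ and $C$ denote
positive constants that may change from line to line.

\subsection{Interval orders and their depth}\label{ssec-depth}

A \emph{Fishburn matrix} is an upper-triangular matrix of nonnegative integers
with no zero row and no zero column. Its \emph{weight} is the sum of its
entries. An $m\times m$ Fishburn matrix $M$ encodes the interval order
represented by $M_{i,j}$ copies of the interval $[i,j]$ for all $i\le j$. This
is a bijection between Fishburn matrices of weight $n$ and unlabeled interval
orders of size $n$, and $m$ is the \emph{magnitude} of the
order~\cite{Fishburn}.

\begin{definition}
Nonzero cells $(i_1,j_1),\dots,(i_\ell,j_\ell)$ form an \emph{increasing chain}
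if $i_1>\dots>i_\ell$ and $j_1<\dots<j_\ell$. They form a \emph{decreasing
chain} if $i_1<\dots<i_\ell\le j_1<\dots<j_\ell$. The \emph{depth} of a Fishburn
matrix, and of its interval order, is the length of its longest increasing
chain. We let $F_{n,m,k}$ be the number of $m\times m$ Fishburn matrices of
weight $n$ and depth at most $k$, and we put $F_{n,k}=\sum_mF_{n,m,k}$.
\end{definition}

In the language of~\cite{Jelinek}, the depth is the height of the order $S_2$ in
the Fishburn triple of type~2.

We will also need labeled interval orders. A matrix $M$ of weight $n$
corresponds to $n!/\prod M_{i,j}!$ interval orders on the set $\{1,\dots,n\}$.
Brightwell and Keller~\cite{BK} showed that the total number $\ell_n$ of these
satisfies
\begin{equation}\label{eq-bk}
 \ell_n\sim c\,(n!)^2\sqrt n\,(6/\pi^2)^n .
\end{equation}

\begin{lemma}\label{lem-label}
The depth of a uniformly random unlabeled interval order of size $n$ has the
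same distribution as the depth of a uniformly random labeled interval order of
size $n-I_n$, where $I_n$ is a random variable with
$\bbP(I_n=i)\le C^{i+1}/i!$.
\end{lemma}
\begin{proof}
Let $\ell_{n,k}$ count the labeled interval orders of size $n$ and depth at most
$k$. Let $P_k$ be the generating function, by weight, of the Fishburn matrices
of depth at most $k$ with entries $0$ and $1$. The depth depends only on the
set of nonzero cells, so
\[
 \sum_n F_{n,k}x^n=P_k\Bigl(\frac{x}{1-x}\Bigr),\qquad
 \sum_n \ell_{n,k}\frac{z^n}{n!}=P_k(e^z-1).
\]
Substituting $z=-\ln(1-x)$ gives $n!\,F_{n,k}=\sum_i s(n,n-i)\,\ell_{n-i,k}$,
where $s(\cdot,\cdot)$ are the unsigned Stirling numbers of the first kind. This
is the required mixture, with $\bbP(I_n=i)$ proportional to
$s(n,n-i)\ell_{n-i}$. In particular,
$\bbP(I_n=i)\le s(n,n-i)\ell_{n-i}/\ell_n$. The bound now follows
from~\eqref{eq-bk}, since $s(n,n-i)\le (n^2/2)^i/i!$ and
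$n!/(n-i)!\ge(n/e)^i$.
\end{proof}

\subsection{Chains and partitions}\label{ssec-part}

For partitions $\lambda$ and $\kappa$, we say that $\kappa/\lambda$ is a
\emph{horizontal strip} if
$\kappa_1\ge\lambda_1\ge\kappa_2\ge\lambda_2\ge\dotsb$. The next fact is the
growth diagram bijection for the staircase shape.

\begin{fact}[{\cite[Section 4]{Kratt}}]\label{fac-growth}
There is a bijection between $m\times m$ upper-triangular matrices of
nonnegative integers and sequences of partitions
\[
 \emptyset=\lambda^0\subseteq\kappa^1\supseteq\lambda^1\subseteq\dots
 \subseteq\kappa^m\supseteq\lambda^m=\emptyset
\]
in which all $\kappa^i/\lambda^{i-1}$ and $\kappa^i/\lambda^i$ are horizontal
strips. The sizes of these two strips are the sums of row $i$ and of column $i$,
respectively, and the length of the longest increasing chain is the largest
number of parts of any $\kappa^i$. There is also such a bijection for decreasing
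chains.
\end{fact}

Fishburn matrices thus correspond to the sequences in which all strips are
nonempty. It also follows that all our results hold for decreasing chains as
well.

\section{Walks and words}\label{sec-models}

\subsection{A walk in a cone}\label{ssec-walk}

Fix $k\ge2$ and $p\in(0,1)$, and put $Z=Z(p)=(1-p)^{-k}-1$. We write $|v|$ for
the $\ell^1$-norm of a vector. Let $U_1,D_1,U_2,D_2,\dots$ be independent random
vectors, each equal to $v$ with probability $p^{|v|}/Z$, for every nonzero
$v\in\bbZ_{\ge0}^k$. Put $o=(k,k-1,\dots,1)$, and define
\[
 Y_0=o,\qquad Y_t=Y_{t-1}+U_t-D_t,\qquad W_t=|U_1|+\dots+|U_t|.
\]
We call $|U_t|$ the \emph{weight} and $|U_t|+|D_t|$ the \emph{size} of step $t$.

Let $K=\{y\in\bbR^k: y_1>\dots>y_k>0\}$ and
$d(y)=\min(y_1-y_2,\dots,y_{k-1}-y_k,y_k)$. The lattice points of $K$ are the
vectors $o+\lambda$, where $\lambda$ is a partition with at most $k$ parts. Step
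$t$ is \emph{admissible} if $\lambda=Y_{t-1}-o$, $\kappa=\lambda+U_t$ and
$\lambda'=Y_t-o$ are partitions, and both $\kappa/\lambda$ and $\kappa/\lambda'$
are horizontal strips. Let $\sigma$ be the index of the first inadmissible step,
and $\tau$ the first time at which $Y_t\notin K$. Clearly $\sigma\le\tau$.

\begin{observation}\label{obs-walk}
The walk has the following properties.
\begin{itemize}
\item[(a)] By Fact~\ref{fac-growth},
$F_{n,m,k}\,p^{2n}=Z^{2m}\,\bbP(\sigma>m,\,Y_m=o,\,W_m=n)$.
\item[(b)] Reversing a step, that is, exchanging $U_t$ and $D_t$, preserves its
probability and its admissibility.
\item[(c)] A step from $y\in K$ of size less than $d(y)$ is admissible.
\item[(d)] If $y$ and $y+e_i$ are lattice points of $K$, the step
$(U,D)=(e_1+e_i,e_1)$ from $y$ is admissible. Hence every lattice point of $K$
can be reached from $o$ by admissible steps.
\end{itemize}
\end{observation}

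The increments of $Y$ have mean zero and exponential tails. With $q=p/(1-p)$ and
$r=(Z+1)/Z$, the coordinates of $U=U_1$ satisfy $\bbE U_{(i)}=rq$,
$\bbE U_{(i)}^2=r(q+2q^2)$ and $\bbE U_{(i)}U_{(j)}=rq^2$ for $i\ne j$.
Therefore the covariance matrix of an increment is
\[
 \Sigma=2rq(1+q)\,(I-aJ),\qquad a=a(p)=p/Z(p),
\]
where $J$ is the all-ones matrix. Note that $a(p)$ is strictly decreasing and
$0<a(p)<1/k$. The negative correlation $-aJ$ is the trace left by the condition
that rows and columns are nonzero.

The map $\Sigma^{-1/2}$ sends $K$ to the cone
\[
 K_a=\Bigl\{z\in\bbR^k:\ z_1>\dots>z_k>
 \bigl(1-\sqrt{1-ka}\,\bigr)\frac{z_1+\dots+z_k}{k}\Bigr\}.
\]
Let $\Lambda(a)$ be the least Dirichlet eigenvalue of the Laplacian on the
intersection of $K_a$ with the unit sphere, and define $\nu=\nu(a)>0$ by
\begin{equation}\label{eq-nu}
 \nu(\nu+k-2)=\Lambda(a).
\end{equation}
The cones $K_a$ shrink strictly as $a$ grows, and nearby cones are images of
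each other under linear maps close to the identity. Hence $\nu(a)$ is strictly
increasing and continuous.

A subscript $y$ will indicate that the walk starts at $y$. The next fact
collects results of Denisov and Wachtel~\cite[Theorems 1 and 3, Lemma 13]{DW15},
which hold for all convex cones by~\cite{DW19}.

\begin{fact}\label{fac-dw}
There is a function $V\ge0$ on $K$ with these properties.
\begin{itemize}
\item[(a)] $V(y)=\bbE_y[V(Y_1);\tau>1]$ and $V(y)\le C(1+|y|^\nu)$. For every
compact $\Gamma\subset K$, there is $c>0$ such that $V\ge cR^\nu$ on $R\Gamma$
for all large $R$.
\item[(b)] If $V(y)>0$, then $\bbP_y(\tau>M)\sim V(y)M^{-\nu/2}$ as
$M\to\infty$. Conditioned on $\tau>M$, the vector $Y_M/\sqrt M$ converges in
distribution to a probability measure $\mu$ on $K$, which does not depend on $y$
and has a bounded continuous density.
\end{itemize}
\end{fact}

By part (a) and Observation~\ref{obs-walk}(d), $V$ is positive at all lattice
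points of $K$. We now show that $\tau$ may be replaced by $\sigma$.

\begin{lemma}\label{lem-survive}
There is $c_0>0$ such that $\bbP(\sigma>M)\sim c_0M^{-\nu/2}$. Conditioned on
$\sigma>M$, the vector $Y_M/\sqrt M$ converges in distribution to $\mu$.
\end{lemma}
\begin{proof}
Define a probability measure $Q$ on infinite sequences of steps by
$Q(A)=\bbE[V(Y_t);A,\tau>t]/V(o)$, for events $A$ depending on the first $t$
steps. We first prove that $Q$-almost surely only finitely many steps are
inadmissible.

Each of the $k$ linear forms in the definition of $d$ performs a centered
integer random walk with finite positive variance. Such a walk, started at
$j\ge1$, stays positive for $t$ steps with probability at most $Cj/\sqrt t$, and
its position after $t$ steps takes any given value with probability at most
$C/\sqrt t$. Reversing time and cutting the walk in half, we see that from any
start, it stays positive for $t$ steps and ends at $j$ with probability at most
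$Cj/t$. Applying this after time $t/2$ gives
\begin{equation}\label{eq-near}
 \bbP\bigl(\tau>t,\ d(Y_t)\le\ln^2t\bigr)\le t^{-\nu/2-1+o(1)}.
\end{equation}

A displacement larger than $\sqrt t\ln t$ in $t$ steps, or a step of size larger
than $\ln^2t$, has probability smaller than any power of $t$. Since $V$ grows
polynomially, the Cauchy--Schwarz inequality allows us to ignore such events in
the next two estimates. If $|y|\le2\sqrt t\ln t$ and $d(y)\le2\ln^2t$, then
\begin{equation}\label{eq-V}
 V(y)=\bbE_y[V(Y_t);\tau>t]\le t^{\nu/2+o(1)}\,\frac{d(y)}{\sqrt t}
 \le t^{\nu/2-1/2+o(1)}.
\end{equation}
If step $t+1$ is inadmissible and has size at most $\ln^2t$, then
$d(Y_t)\le\ln^2t$ by Observation~\ref{obs-walk}(c), and
$d(Y_{t+1})\le2\ln^2t$. By \eqref{eq-near} and~\eqref{eq-V}, the $Q$-probability
that step $t+1$ is inadmissible is at most $t^{-3/2+o(1)}$. This is summable,
which proves the claim.

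It follows that from some lattice point of $K$, all steps are admissible with
positive $Q$-probability. By Observation~\ref{obs-walk}(d), we get
$Q(\sigma=\infty)>0$.

Let $A_{T,M}$ be the event that a step with index in $(T,M]$ is inadmissible.
For compact $\Gamma\subset K$ and large $M$, Fact~\ref{fac-dw} gives
\[
 \bbP(A_{T,M}\mid\tau>M)\le C_\Gamma\,Q(A_{T,M})
 +\bbP\bigl(Y_M\notin\sqrt M\,\Gamma\mid\tau>M\bigr).
\]
Letting first $M$, then $T$, and then $\Gamma$ grow, we obtain
\begin{equation}\label{eq-late}
 \lim_{T\to\infty}\limsup_{M\to\infty}\bbP(A_{T,M}\mid\tau>M)=0.
\end{equation}

Now fix $T$ and a bounded continuous function $f$. Conditioning on $Y_T$ and
using Fact~\ref{fac-dw}(b), we get
\[
 M^{\nu/2}\,\bbE\bigl[f(Y_M/\sqrt M);\,\sigma>T,\,\tau>M\bigr]\longrightarrow
 \bbE[V(Y_T);\sigma>T]\int f\,d\mu=V(o)\,Q(\sigma>T)\int f\,d\mu .
\]
The limit may be taken inside the sum over the values of $Y_T$. Indeed, the
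terms are dominated by a multiple of those with $f=1$ and with $\tau>T$ in place
of $\sigma>T$, and for these the sums converge to the sum of the limits, by
Fact~\ref{fac-dw}. Together with~\eqref{eq-late}, this proves the lemma with
$c_0=V(o)Q(\sigma=\infty)$.
\end{proof}

\subsection{Weighted Dyck words}\label{ssec-words}

We turn to matrices of unrestricted depth. A \emph{word} is a finite sequence
$w$ of \emph{up-steps} $+1$ and \emph{down-steps} $-1$, and its \emph{heights}
are $h_i=w_1+\dots+w_i$. A \emph{run} is a maximal block of equal steps, and
$w!$ denotes the product of the factorials of the lengths of the runs. A
\emph{Dyck word} of order $n$ has length $2n$, nonnegative heights, and
$h_{2n}=0$.

A \emph{matching} of a Dyck word joins the up-steps bijectively to later
down-steps by \emph{arcs}. The number of matchings is
$R(w)=\prod_{i:\,w_i=-1}h_{i-1}$. To generate a uniformly random one, we let
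every down-step close a uniformly random open arc.

A matching defines a Fishburn matrix $M$, in which $M_{i,j}$ is the number of
arcs from the $i$-th run of up-steps to the $j$-th run of down-steps. Every
Fishburn matrix arises from a unique word $w$, and from exactly
$w!/\prod M_{i,j}!$ of its matchings. This has the following consequence.

\begin{observation}\label{obs-word}
Choose a Dyck word $w$ of order $n$ with probability
$\frac{n!}{\ell_n}\cdot\frac{R(w)}{w!}$, and then a uniformly random matching of
$w$. The resulting matrix is distributed as the Fishburn matrix of a uniformly
random labeled interval order of size $n$. Its depth is the largest number of
mutually nested arcs whose endpoints all lie in different runs.
\end{observation}

We need the shape of this random word. For $\phi\in\bbR$, let
$\alpha=\alpha(\phi)$ and $\beta=\beta(\phi)$ be the unique positive numbers
with
\begin{equation}\label{eq-curve}
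 (e^\alpha-1)(e^\beta-1)=1,\qquad \alpha/\beta=e^{2\phi}.
\end{equation}
The first equation is equivalent to $e^{-\alpha}+e^{-\beta}=1$. It follows that
$\min(\alpha,\beta)\le\ln2\le\max(\alpha,\beta)\le2|\phi|+2$. Put
$g(\phi)=-\frac12\ln(\alpha\beta)$, so that $\alpha=e^{\phi-g}$ and
$\beta=e^{-\phi-g}$.

Let $A=\alpha/(1-e^{-\alpha})$ and $B=\beta/(1-e^{-\beta})$.
Differentiating~\eqref{eq-curve} gives $A(1-g')=B(1+g')$, that is,
$g'=\tanh\bigl(\frac12\ln(A/B)\bigr)$. Since
$d\ln A/d\ln\alpha=1-\alpha/(e^\alpha-1)$ lies in $(0,1)$, and similarly for
$B$, we find that
\begin{equation}\label{eq-g}
 |g'|<1,\qquad 0<g''\le1,\qquad g''(0)=\gamma:=1-\ln2 .
\end{equation}

Put $s=6n/\pi^2$ and $N=s(\ln2)^2$. The area under the curve
$e^{-\alpha}+e^{-\beta}=1$ is $\pi^2/6$, and
$2\alpha\beta\,d\phi=\beta\,d\alpha-\alpha\,d\beta$. Hence
$\int_{\bbR}2s\alpha\beta\,d\phi=2n$, and we may define a decreasing function
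$\phi(t)$ and a function $H(t)$ on $(0,2n)$ by
\[
 t=\int_{\phi(t)}^\infty 2s\,e^{-2g(\psi)}\,d\psi,\qquad H(t)=s\,e^{-2g(\phi(t))}.
\]
Then $\phi'=-1/(2H)$ and $H'=g'(\phi(t))$. Thus $H$ is concave and symmetric
about $n$, with $H(0)=H(2n)=0$ by continuity, and with $\phi(n)=0$ and $H(n)=N$.
From~\eqref{eq-g} and concavity,
\begin{equation}\label{eq-H}
 H(t)=N-\gamma\frac{(t-n)^2}{4N}+O\Bigl(\frac{|t-n|^3}{n^2}\Bigr),\qquad
 c\min(t,2n-t)\le H(t)\le N-c\frac{(t-n)^2}{n}.
\end{equation}

For a word $w$ of length $\ell$ and a real sequence
$\psi=(\psi_1,\dots,\psi_\ell)$, define
\[
 \omega_\psi(w)=\frac1{w!}\exp\sum_{i=1}^\ell\bigl(w_i\psi_i-g(\psi_i)\bigr).
\]
In other words, step $i$ contributes the factor $\alpha(\psi_i)$ if it is an
up-step, and $\beta(\psi_i)$ otherwise.

\begin{lemma}\label{lem-transfer}
Let $T\ge1$. If $|\psi_i|\le T$ for all $i$, and
$\sum_i|\psi_{i+1}-\psi_i|\le T$, then $\sum_w\omega_\psi(w)\le e^{CT^2}$. Here
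the sum is over all words of length $\ell$, and $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $f_j(x)=\sum_{i\ge0}x^i\,j!/(j+i)!$. For $x>0$ we have $1\le f_j\le e^x$ and
$0\le f_j'\le f_j$, and also
\[
 \frac{x}{j+1}f_{j+1}(x)=f_j(x)-1,\qquad xf_1(x)=e^x-1.
\]
For a word $w$ whose last run has length $j$, put $\Phi_\phi(w)=f_j(\alpha)$ if
this run consists of up-steps, and $\Phi_\phi(w)=f_j(\beta)(e^\alpha-1)$
otherwise. For $|\phi|\le T$, both $\ln\Phi_\phi(w)$ and its derivative in
$\phi$ are $O(T)$, uniformly in $w$.

If $w'$ ranges over the two extensions of a word $w$ of length $i$ by one step,
then
\[
 \sum_{w'}\omega_\psi(w')\,\Phi_{\psi_{i+1}}(w')
 =\omega_\psi(w)\,\Phi_{\psi_{i+1}}(w).
\]
Indeed, by~\eqref{eq-curve}, this reduces in the two cases to the identities
\begin{align*}
 \tfrac{\alpha}{j+1}f_{j+1}(\alpha)+\beta f_1(\beta)(e^\alpha-1)&=f_j(\alpha),\\
 \tfrac{\beta}{j+1}f_{j+1}(\beta)(e^\alpha-1)+\alpha f_1(\alpha)&=f_j(\beta)(e^\alpha-1).
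\end{align*}
Let $S_i$ be the sum of $\omega_\psi(w)\Phi_{\psi_i}(w)$ over the words of
length $i$. Then $S_1=e^{\alpha(\psi_1)}$ and
$S_{i+1}\le S_i\exp(CT|\psi_{i+1}-\psi_i|)$. The lemma follows, since
$\Phi_{\psi_\ell}\ge e^{-CT}$.
\end{proof}

Call a Dyck word of order $n$ \emph{regular} if $|h_i-H(i)|\le n^{0.6}$ for all
$i$, and all its runs are shorter than $\ln^3n$.

\begin{lemma}\label{lem-regular}
The random word of Observation~\ref{obs-word} is regular with probability
tending to $1$.
\end{lemma}
\begin{proof}
Put $\phi_i=\phi(i-\frac12)$ for $1\le i\le2n$. By the mean value theorem,
$\phi_i-\phi_{i+1}=1/(2H_i)$, where $H_i$ is a value of $H$ on
$[i-\frac12,i+\frac12]$. By~\eqref{eq-H}, we have $\sum_i1/H_i=O(\ln n)$, so
Lemma~\ref{lem-transfer} applies to $(\phi_i)$ with $T=O(\ln n)$.

In a Dyck word, each level is crossed upwards as often as downwards. Hence
$R(w)^2=\prod_i\max(h_{i-1},h_i)\le\prod_{i=1}^{2n-1}(h_i+1)$. Using
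$\ln x\le\ln H_i-1+x/H_i$, we get
\[
 \ln R(w)\le\frac12\sum_{i=1}^{2n-1}\ln H_i-n
 +\sum_{i=1}^{2n-1}h_i(\phi_i-\phi_{i+1})+O(\ln n).
\]
The second sum equals $\sum_{i=1}^{2n}w_i\phi_i$. In the first sum, replacing
$H_i$ by $H(i-\frac12)=se^{-2g(\phi_i)}$ and adding the term $i=2n$ causes an
error $O(\ln n)$, because $|H'|<1$. Therefore
$R(w)/w!\le n^{O(1)}(s/e)^n\omega_\phi(w)$. On the other hand,
\eqref{eq-bk} gives $\ell_n/n!\ge c(s/e)^n$. We conclude that
\begin{equation}\label{eq-dom}
 \bbP(w)\le n^{O(1)}\,\omega_\phi(w).
\end{equation}

Fix $i$, let $\theta=\pm n^{-0.45}$, and let $\psi$ be obtained by adding
$\theta$ to $\phi_1,\dots,\phi_i$. As $H'$ is monotone and bounded,
$\sum_{j\le i}g'(\phi_j)=H(i)+O(1)$. By~\eqref{eq-g},
\[
 \omega_\psi(w)\ge\omega_\phi(w)\exp\bigl(\theta(h_i-H(i))-\theta^2n-O(1)\bigr).
\]
Now \eqref{eq-dom} and Lemma~\ref{lem-transfer} give
$\bbE\,e^{\theta(h_i-H(i))}\le\exp(n^{0.1}+O(\ln^2n))$. By Markov's inequality,
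$|h_i-H(i)|>n^{0.6}$ has probability at most $\exp(-n^{0.15}/2)$ for large $n$.

Finally, let $r=\lceil\ln^3n\rceil$, and consider the words with $r$ equal steps
at given consecutive positions. Cutting a word into pieces can only increase the
product of their weights. We apply Lemma~\ref{lem-transfer} to the pieces before
and after the $r$ steps, and see that these words have total probability at most
$e^{O(\ln^2n)}(C\ln n)^r/r!$. A union bound completes the proof.
\end{proof}

\subsection{Chains in a Poisson process}\label{ssec-poisson}

Let $\Pi$ be a Poisson process of intensity $1$ on the positive quadrant. A
\emph{chain} is a sequence of its points that increases in both coordinates. Let
$L(x,y)$ be the length of the longest chain in $[0,x]\times[0,y]$. Let
$L^\eta(x,y)$ be the same maximum over the chains whose consecutive points
differ by at least $\eta$ in both coordinates. The law of $\Pi$ is invariant
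under the maps $(x,y)\mapsto(tx,y/t)$. We use the coordinates
\[
 z(u,v)=\sqrt N\,e^{vN^{-1/3}}\bigl(e^{uN^{-1/6}},\,e^{-uN^{-1/6}}\bigr),\qquad
 \cL_N(u,v)=\frac{L(z(u,v))-2\sqrt N}{N^{1/6}} .
\]
Note that $\cL_N$ is nondecreasing in $v$. Let $\cA$ be the stationary Airy$_2$
process, which has continuous paths.

\begin{fact}\label{fac-lpp}
The following holds.
\begin{itemize}
\item[(a)] As $xy\to\infty$, the variable $(L(x,y)-2\sqrt{xy})/(xy)^{1/6}$
converges in distribution to $\cA(0)$~\cite{BDJ}. For $xy\ge1$ and $r\ge0$, it
exceeds $r$ with probability at most $Ce^{-cr}$~\cite{BDJ,Sepp}.
\item[(b)] As $N\to\infty$, the process $\cL_N(u,v)$ converges in distribution
to $\cA(u)+2v$, uniformly on compact sets. The Airy limit is due to Prähofer
and Spohn~\cite{PS}, and the uniform statement is contained in the convergence
of Poisson last passage percolation to the directed landscape~\cite{DV}.
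\item[(c)] For every integer $\ell\ge0$ with $\eta\ell<\min(x,y)$, we have
$\bbP(L^\eta(x,y)\le\ell)=\bbP(L(x-\eta\ell,y-\eta\ell)\le\ell)$~\cite{BG}.
\end{itemize}
\end{fact}

The next lemma follows by a known argument, which appears for instance
in~\cite{BSS}.

\begin{lemma}\label{lem-sup}
For all large $N$, all $u_0$ and all $r\ge0$, we have
$\bbP\bigl(\sup_{u_0\le u\le u_0+1}\cL_N(u,0)\ge r\bigr)\le Ce^{-cr}$.
\end{lemma}
\begin{proof}
By invariance, we may take $u_0=0$. Choose a point $z=z(u,0)$ attaining the
supremum, as a function of the part of $\Pi$ in the region $xy\le N$. The
rectangle with corners $z$ and $(2\sqrt N,2\sqrt N)$ has its interior outside
this region, and its area is $N(5-4\cosh(uN^{-1/6}))\ge N-3N^{2/3}$. By
Fact~\ref{fac-lpp}(a), with conditional probability at least $1/2$ it contains a
chain of length at least $2\sqrt N-CN^{1/6}$. The probability in the lemma is
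therefore at most
$2\,\bbP\bigl(L(2\sqrt N,2\sqrt N)\ge4\sqrt N+(r-C)N^{1/6}\bigr)$, and we apply
Fact~\ref{fac-lpp}(a) again.
\end{proof}

\section{The depth of interval orders}\label{sec-main}

We can now state the main results. Recall that $\nu(a)$ is defined, for each
$k$, by~\eqref{eq-nu}.

\begin{theorem}\label{thm-count}
Let $k\ge2$, and put $\rho_k=1-2^{-1/k}$ and $\theta_k=\nu(\rho_k)+k/2$. There
is a constant $c_k>0$ such that
\[
 F_{n,k}\sim c_k\,\rho_k^{-2n}\,n^{-\theta_k}\qquad\text{as }n\to\infty.
\]
For $k=2$, we have $\rho_2^{-2}=6+4\sqrt2$ and
$\theta_2=1+\pi/\arccos(2^{-1/4})\approx6.494$.
\end{theorem}

For $k=1$, where the cone is a half-line and $\nu=1$, the formula gives the
Catalan asymptotics $4^nn^{-3/2}$. For large $k$, the growth rate is asymptotic
to $(k/\ln2)^2$, compared with $k^2$ for permutations and $4k^2$ for matchings.

A power series is \emph{D-finite} if, in each of its variables, it satisfies a
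nontrivial linear differential equation with polynomial coefficients.

\begin{theorem}\label{thm-dfinite}
The series $\sum_nF_{n,2}\,x^n$ is not D-finite. For every $k\ge2$, the series
$\sum_{n,m}F_{n,m,k}\,x^nu^m$ is not D-finite.
\end{theorem}

\begin{theorem}\label{thm-ulam}
Let $\Delta_n$ be the depth of a uniformly random interval order of size $n$,
either labeled or unlabeled, and let $N=6(\ln2)^2n/\pi^2$. Then
\[
 \frac{\Delta_n-2\sqrt N}{N^{1/6}}\ \longrightarrow\
 \chi:=\sup_{u\in\bbR}\bigl(\cA(u)-(1-\ln2)\,u^2\bigr)
\]
in distribution.
\end{theorem}

In terms of counting, Theorem~\ref{thm-ulam} locates the point at which the
hierarchy reaches the Fishburn numbers. If
$k=\lfloor2\sqrt N+xN^{1/6}\rfloor$, then $F_{n,k}/F_n$ tends to
$\bbP(\chi\le x)$ at every continuity point $x$ of this function.

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{thm-count}}

We use the walk of Subsection~\ref{ssec-walk}. The theorem rests on the
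following local estimates. As in~\cite{DW15}, we prove them by cutting the walk
into three pieces.

\begin{proposition}\label{pro-local}
For every $p\in(0,1)$, there are $c,c'>0$ such that, with $\nu=\nu(a(p))$,
\begin{itemize}
\item[(i)] $\bbP(\sigma>m,\,Y_m=o)\sim c\,m^{-\nu-k/2}$, and
\item[(ii)] $\sum_m\bbP(\sigma>m,\,Y_m=o,\,W_m=n)\sim c'n^{-\nu-k/2}$.
\end{itemize}
\end{proposition}
\begin{proof}
We prove (ii). Let $b=\bbE|U_1|$, and let $\varphi_t$ be the centered Gaussian
density with covariance $t\Sigma$. Define
$G(y,w)=\sum_j\bbP(Y_j-Y_0=y,\,W_j=w)$. We have $G\le1$, since $W$ is strictly
increasing. We claim that, as $w\to\infty$ and uniformly in $y$,
\begin{equation}\label{eq-green}
 G(y,w)=b^{-1}\varphi_{w/b}(y)+o(w^{-k/2}).
\end{equation}
The increments of $(Y,W)$ take the values $(0,1)$, $(0,2)$ and $(e_i,2)$, whose
differences generate $\bbZ^{k+1}$, so the local central limit theorem applies.
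It turns the terms with $|w-jb|\le A\sqrt w$ into a Riemann sum, which
integrates out the last coordinate. For any other term, one of the two halves of
the walk must deviate from its mean weight by at least $|w-jb|/2$. The term is
thus at most $Cj^{-(k+1)/2}$ times the probability of such a deviation. By
Bernstein's inequality, these terms sum to at most $\delta(A)w^{-k/2}$, where
$\delta(A)\to0$ as $A\to\infty$. This proves~\eqref{eq-green}.

Call a quantity \emph{negligible} if it is smaller than every power of $n$. Fix
$\eps\in(0,\frac12)$, and let $M=\lfloor(1-\eps)n/(2b)\rfloor$. The walks of
weight $n$ with fewer than $2M$ steps contribute a negligible amount to the sum
in (ii). Cut each remaining walk after its first $M$ steps and before its last
$M$ steps, and reverse the last piece. By Observation~\ref{obs-walk}(b), the sum
equals, up to a negligible error,
\begin{equation}\label{eq-three}
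 \bbP(\sigma>M)^2\ \bbE\,G^*(y,z,w).
\end{equation}
Here $y$ and $z$ are the endpoints of two independent walks of length $M$ from
$o$, conditioned to be admissible, and $w$ is the weight left for the middle
piece. The function $G^*(y,z,w)\le G(z-y,w)$ is the total probability of the
admissible walks from $y$ to $z$ of weight $w$. Outside an event of negligible
probability, $|w-\eps n|\le n^{2/3}$.

Put $\eps'=2\eps/(1-\eps)$. By \eqref{eq-green} and Lemma~\ref{lem-survive},
\[
 \limsup_{n\to\infty}M^{k/2}\,\bbE\,G^*\le
 b^{-1}\iint\varphi_{\eps'}(z-y)\,d\mu(y)\,d\mu(z).
\]
As $\eps\to0$, the right-hand side tends to $b^{-1}\int f^2$, where $f$ is the
density of $\mu$.

For the lower bound, fix a compact convex set $\Gamma\subset K$, and let
$y,z\in\sqrt M\,\Gamma$. We bound $G-G^*$. The walks with a step of size larger
than $\ln^2n$ contribute negligibly. By Observation~\ref{obs-walk}(c), any other
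inadmissible walk visits a point at distance at least $\eta\sqrt n$ from both
$y$ and $z$, where $\eta>0$ does not depend on $\eps$ or $n$. Either the part
before this visit or the part after it has weight at most $w/2$.

In the first case, the walk travels the distance $\eta\sqrt n$ in at most
$\eps n$ steps, which for large $n$ has probability at most $Ce^{-c\eta^2/\eps}$.
When it first does so, the remaining weight is at least $w/2$, so the rest of
the walk contributes at most $C(\eps n)^{-k/2}$ by~\eqref{eq-green}. The second
case is the same, with the steps read backwards. Therefore
\[
 \liminf_{n\to\infty}M^{k/2}\,\bbE\,G^*\ge
 b^{-1}\iint_{\Gamma\times\Gamma}\varphi_{\eps'}(z-y)\,d\mu(y)\,d\mu(z)
 -C\eps^{-k/2}e^{-c\eta^2/\eps}.
\]
Letting $\eps\to0$, and then letting $\Gamma$ exhaust $K$, we again obtain
$b^{-1}\int f^2$. By \eqref{eq-three} and Lemma~\ref{lem-survive}, part (ii)
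holds with $c'=c_0^2\,(2b)^{\nu+k/2}\,b^{-1}\int f^2$.

Part (i) follows by the same argument. We take $M=\lfloor(1-\eps)m/2\rfloor$,
replace \eqref{eq-green} by the local central limit theorem for $m-2M$ steps of
$Y$, and halve the middle piece by its length instead of its weight.
\end{proof}

Now take $p=\rho_k$. Then $Z=1$ and $a(p)=\rho_k$. By
Observation~\ref{obs-walk}(a), the sum in part (ii) equals
$F_{n,k}\,\rho_k^{2n}$, which gives the asymptotic formula.

For $k=2$, the walls of $K$ have inner normals $e_1-e_2$ and $e_2$. With respect
to the form $I-aJ$, these have squared lengths $2$ and $1-a$, and inner product
$-1$. Thus $K_a$ is a wedge of angle $\vartheta$, where
$\cos\vartheta=(2-2a)^{-1/2}$, and $\nu=\pi/\vartheta$. For $a=\rho_2$, we get
$\cos\vartheta=2^{-1/4}$. This proves Theorem~\ref{thm-count}.

\subsubsection{Proof of Theorem~\ref{thm-dfinite}}

The \emph{indicial polynomial} of a nonzero linear differential operator at
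$u_0$ is the coefficient of the lowest power of $u_0-u$ in the image of
$(u_0-u)^\xi$. It is a nonzero polynomial in $\xi$. A \emph{G-function} is a
D-finite series with algebraic coefficients, such that the conjugates of its
first $m$ coefficients, as well as their common denominator, are bounded
exponentially in $m$. Derivatives of G-functions are G-functions. We need the
theorem of André, Chudnovsky and Katz; see \cite{Andre} and~\cite{BRS}.

\begin{fact}\label{fac-G}
At every point, the indicial polynomial of the minimal operator of a G-function
has only rational roots.
\end{fact}

\begin{lemma}\label{lem-abel}
Let $f=\sum c_mu^m$, where $c_m\sim c\,u_0^{-m}m^{-\theta}$ with $c,u_0>0$ and
$\theta>0$, and let $r>\theta$ be an integer. If a nonzero operator with
polynomial coefficients annihilates $f^{(r)}$, then $\theta-1-r$ is a root of
its indicial polynomial at $u_0$. In particular, if $f$ is a G-function, then
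$\theta$ is rational.
\end{lemma}
\begin{proof}
Put $\xi=\theta-1-r<0$. By the Abelian theorem for power series, for each
$j\ge0$ we have
\[
 f^{(r+j)}(u)\sim c\,u_0^{-r-j}\,\Gamma(j-\xi)\,(1-u/u_0)^{\xi-j}
 \qquad\text{as }u\uparrow u_0.
\]
The right-hand side is the $j$-th derivative of a fixed nonzero multiple of
$(u_0-u)^\xi$. Substituting into the differential equation and comparing the
terms of lowest order gives the first claim. The second follows from
Fact~\ref{fac-G}.
\end{proof}

If $\sum F_{n,2}x^n$ were D-finite, it would be a G-function, and so
$\vartheta=\arccos(2^{-1/4})$ would be a rational multiple of $\pi$. Then all
conjugates of $2\cos\vartheta=2^{3/4}$ would be real. This is false, since its
minimal polynomial is $x^4-8$.

Now let $k\ge2$, and suppose that $\sum F_{n,m,k}x^nu^m$ is D-finite. Put
$c_m(p)=\sum_nF_{n,m,k}\,p^{2n}$ and $f_p(u)=\sum_mc_m(p)u^m$. By
Observation~\ref{obs-walk}(a) and Proposition~\ref{pro-local}(i),
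\[
 c_m(p)\sim c(p)\,Z(p)^{2m}\,m^{-\theta(p)},\qquad\theta(p)=\nu(a(p))+k/2 ,
\]
and $\theta(p)$ is continuous and strictly decreasing.

The nonzero cells on an antidiagonal form an increasing chain, so an
$m\times m$ matrix of depth at most $k$ has at most $2km$ nonzero cells. Hence
$c_m(p)$ is a polynomial in $p^2/(1-p^2)$ of degree at most $2km$, with
nonnegative integer coefficients. Their sum is
$c_m(2^{-1/2})\le Z(2^{-1/2})^{2m}$. It follows that for algebraic $p\in(0,1)$,
the series $f_p$ is a G-function whenever it is D-finite.

Restrict $p$ to $[\frac14,\frac12]$, and fix an integer $r>\theta(\frac14)$. By
assumption, $f_p^{(r)}$ is annihilated by a nonzero operator in $\partial_u$
with coefficients in $\bbQ[p,u]$. Compute its indicial polynomial at
$u_0=Z(p)^{-2}$ over the field $\bbQ(p)$, and clear the denominators, to get a
nonzero $P(p,\xi)\in\bbQ[p,\xi]$. For all but finitely many values of $p$, the
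specialized operator is nonzero and its indicial polynomial is proportional to
$P(p,\cdot)$. For these values, Lemma~\ref{lem-abel} gives
$P(p,\theta(p)-1-r)=0$.

The function $\theta$ takes infinitely many irrational algebraic values, and
$P(\cdot,\xi)$ vanishes identically for only finitely many $\xi$. We may
therefore choose a nonexceptional $p$ such that $\theta(p)$ is irrational and
algebraic, and $P(\cdot,\theta(p)-1-r)$ is a nonzero polynomial. Then $p$ is
algebraic, and $f_p$ is a G-function. This contradicts Lemma~\ref{lem-abel}, and
Theorem~\ref{thm-dfinite} is proved.

\subsubsection{Proof of Theorem~\ref{thm-ulam}}

By Lemma~\ref{lem-label}, the variables $I_n$ are tight, so it is enough to
treat labeled orders. By Observation~\ref{obs-word} and
Lemma~\ref{lem-regular}, we may fix a regular word $w$ and take a uniformly
random matching of $w$. All estimates below are uniform in $w$, and `with high
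probability' means with probability tending to~$1$. Put
$\chi_n=(\Delta_n-2\sqrt N)/N^{1/6}$.

Let $L_i$ be the largest number of mutually nested arcs among those that are
open after step $i$. Then $\Delta_n\le\max_iL_i$. Put
$j_0=\lfloor n^{5/6}\ln n\rfloor$, and call $i$ \emph{central} if
$|i-n|\le j_0$.

\paragraph{Noncentral steps.} The arcs open after step $i$ are closed in a
uniformly random order. Thus $L_i$ is distributed as the length of the longest
increasing subsequence of a random permutation of size $h_i$. If $i$ is not
central, then \eqref{eq-H} gives $h_i\le h$ for an integer
$h=N-\Theta(n^{2/3}\ln^2n)$ that does not depend on $i$. A Poisson variable with
mean $h$ is at least $h$ with probability at least $1/2$, so
$\bbP(L_i\ge\ell)\le2\,\bbP(L(\sqrt h,\sqrt h)\ge\ell)$. By
Fact~\ref{fac-lpp}(a) and a union bound, with high probability
\begin{equation}\label{eq-outer}
 L_i\le2\sqrt N-N^{1/6}\ln n\qquad\text{for all noncentral }i.
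\end{equation}

\paragraph{A coupling with the Poisson process.} Let $i_0=n-j_0$. We generate
the first $i_0$ steps of the matching independently of $\Pi$, and the remaining
steps from $\Pi$, by moving a rectangle $[0,x]\times[0,y)$.

Start with $y=\sqrt Ne^{j_0/(2N)}$, and increase $x$ from $0$ until the
rectangle contains $h_{i_0}$ points. Identify these points, from left to right,
with the open arcs in the order of their opening. Then read the rest of $w$. At
an up-step, increase $x$ until one more point enters the rectangle; this point
is the new arc. At a down-step, lower $y$ to the ordinate of the highest point
in the rectangle; this point leaves, and its arc is closed. Let $(x_i,y_i)$ be
the corner of the rectangle after step $i$.

Given the motion of the corner so far and the identities of the closed arcs, the
ordinates of the points in the rectangle are independent and uniform on
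$(0,y)$, and the points to the right of $x$ still form a Poisson process. This
follows by induction on $i$. Consequently, a down-step $i$ closes a uniformly
random open arc, and it multiplies $y$ by $\exp(-E_i/h_{i-1})$, where the $E_i$
are independent standard exponential variables. In particular, the matching is
uniformly random. Open arcs are opened from left to right and closed from top to
bottom, so nested arcs correspond to chains, and $L_i$ is the length of the
longest chain in the rectangle after step $i$.

We now locate the corner at central steps. Put $u_i=(i-n)/(2N^{5/6})$, so that
$|u_i|=O(\ln n)$. By regularity and~\eqref{eq-H},
\[
 h_i=N-\gamma u_i^2N^{2/3}+O(n^{0.6}).
\]
Hence the number of down-steps in $(i_0,i]$ is
$(i-i_0)/2+O(n^{2/3}\ln^2n)$, and each of them has
$1/h_{j-1}=(1+O(n^{-1/3}\ln^2n))/N$. With high probability, all $E_j$ are at
most $\ln^2n$, and all their partial sums are within $n^{0.6}$ of their means.
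On this event,
\[
 \ln y_i=\tfrac12\ln N-u_iN^{-1/6}+O(n^{-1/3}\ln^2n).
\]
Also with high probability, every rectangle $[0,x]\times[0,y)$ with
$x,y\le2\sqrt N$ contains $xy+O(n^{0.6})$ points, by Chernoff's bound on a unit
grid. Therefore $x_iy_i=h_i+O(n^{0.6})$. The last three estimates show that,
uniformly over central $i$,
\begin{equation}\label{eq-corner}
 (x_i,y_i)=z(u,v)\quad\text{with}\quad u=u_i+O(n^{-1/6}\ln^2n),\quad
 v=-\tfrac12\gamma u^2+o(1).
\end{equation}

\paragraph{The upper bound.} Fix $\eps\in(0,1)$ and a large integer $T$. For an
integer $j$ with $T\le j=O(\ln n)$, the corners~\eqref{eq-corner} with
$j\le|u|\le j+1$ satisfy $v\le v_j:=1-\gamma j^2/2$. We apply
Lemma~\ref{lem-sup} with $N$ replaced by $N'=N\exp(2v_jN^{-1/3})$, noting that
$N'\le N$ and $2\sqrt{N'}=2\sqrt N+(2v_j+o(1))N^{1/6}$. This gives
\[
 \bbP\Bigl(\sup_{j\le|u|\le j+1}\cL_N(u,v_j)\ge-T\Bigr)\le Ce^{-c(\gamma j^2-T-3)}.
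\]
The sum of these bounds over $j\ge T$ is a quantity $\delta(T)$ which tends to
$0$ as $T\to\infty$. Together with Fact~\ref{fac-lpp}(b), the same bounds show
that $\chi$ is almost surely finite. By \eqref{eq-outer} and~\eqref{eq-corner},
with probability at least $1-\delta(T)-o(1)$,
\[
 \chi_n\le\max\Bigl(-T,\ \sup_{|u|\le T}\cL_N\bigl(u,-\tfrac12\gamma u^2+\eps\bigr)\Bigr).
\]
We apply Fact~\ref{fac-lpp}(b), and let $T\to\infty$ and $\eps\to0$. This yields
$\limsup\bbP(\chi_n\ge x)\le\bbP(\chi\ge x)$ for every $x$.

\paragraph{The lower bound.} Here we must find nested arcs whose endpoints lie
in different runs. Fix $u\in\bbR$ and $\eps>0$, and let
$(x^*,y^*)=z(u,-\frac12\gamma u^2-\eps)$. With high probability, the last step
$i$ with $y_i>y^*$ is central, and $\ln(y_i/y^*)=O(n^{-1}\ln^2n)$.
By~\eqref{eq-corner}, we then have $x_iy_i\ge x^*y^*(1+\eps N^{-1/3})$, and so
$x_i>x^*$. Thus the rectangle $\mathcal R=[0,x^*]\times[0,y^*]$ lies inside the
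rectangle after step $i$.

Put $\eta=n^{-0.4}$. A horizontal or vertical strip of width $\eta$ across
$\mathcal R$ has area of order $n^{0.1}$. With high probability, every such
strip contains more than $\ln^3n$ points in its interior. Suppose that two
points of $\mathcal R$ are arcs opened in the same run. Then every point of
$\mathcal R$ with an abscissa between theirs was opened in this run too. As $w$
is regular, the two abscissae differ by less than $\eta$. Similarly, two points
closed in the same run have ordinates differing by less than $\eta$. By
Observation~\ref{obs-word}, with high probability
\[
 \Delta_n\ge L^\eta(x^*,y^*).
\]

For $\ell=O(\sqrt n)$, we have $\eta\ell=O(n^{0.1})=o(N^{1/6})$. By
Fact~\ref{fac-lpp}(a) and~(c), the variables $L^\eta(x^*,y^*)$ and $L(x^*,y^*)$,
centered by $2\sqrt N$ and divided by $N^{1/6}$, have the same limit law. Since
the first is at most the second, their difference divided by $N^{1/6}$ tends to
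$0$ in probability. Therefore, for any finite set $S\subset\bbR$, with high
probability
\[
 \chi_n\ge\max_{u\in S}\cL_N\bigl(u,-\tfrac12\gamma u^2-\eps\bigr)-\eps .
\]
We apply Fact~\ref{fac-lpp}(b), let $S$ increase to a dense set, and let
$\eps\to0$. This yields $\liminf\bbP(\chi_n>x)\ge\bbP(\chi>x)$ for every $x$.
Since $\gamma=1-\ln2$, Theorem~\ref{thm-ulam} is proved.

\section{Further Remarks and Open Problems}\label{sec-remarks}

\paragraph{Equidistribution at bounded depth.} A nonzero cell $(i,j)$ is a
\emph{wNE-cell} if no other nonzero cell $(i',j')$ has $i'\le i$ and $j'\ge j$.
It is a \emph{wSE-cell} if no other nonzero cell has $i\le i'\le j\le j'$.
Jelínek~\cite{Jelinek} proved that on Fishburn matrices of weight $n$, the
numbers of wNE-cells and of wSE-cells are equidistributed, and that the number
of wNE-cells and the weight of the last column have a symmetric joint
distribution.

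Both results have Catalan versions, in which wNE-cells are counted on matrices
with no decreasing chain of length $2$, and wSE-cells on matrices with no
increasing chain of length $2$. Jelínek asked whether similar results hold for
longer chains. The direct analogues do not.

\begin{proposition}
For every $k\ge2$, both statements fail for matrices of weight $3k+1$ that avoid
chains of length $k+1$.
\end{proposition}
\begin{proof}
Since both statements hold for all matrices, it is enough to refute them for the
matrices that contain the relevant chain. Consider a chain of length $k+1$, of
either type, in an $m\times m$ matrix. Let $i$ be its last row and $j$ its first
column, so that $k+1\le i\le j\le m-k$. Each column before $j$ and each row
after $j$ needs a nonzero cell, and these cells are distinct and lie outside the
chain. Weight $3k+1$ thus forces $i=j=k+1$ and $m=2k+1$. The matrix then
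consists of the chain, one cell in each of the first $k$ columns, and one cell
in each of the last $k$ rows.

If the chain is decreasing, its $k+1$ cells are always exactly the wNE-cells,
while the last column may have weight $2$. This refutes the symmetry. If the
chain is increasing and the last $k$ rows have their cells in the last column,
then the only wSE-cells are $(k+1,k+1)$ and $(m,m)$. This refutes the
equidistribution.
\end{proof}

\paragraph{Irrational exponents.} For $k\ge3$, Theorem~\ref{thm-dfinite} covers
only the bivariate series. We could not decide whether $\theta_k$ is irrational,
which would settle the univariate case by Lemma~\ref{lem-abel}.

\begin{conjecture}
For every $k\ge3$, the series $\sum_nF_{n,k}x^n$ is not D-finite.
\end{conjecture}

Bousquet-Mélou and Xin~\cite{BMX} made a similar conjecture for set partitions
avoiding long crossings.

\paragraph{Between the two regimes.} Theorem~\ref{thm-count} deals with bounded
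depth, and Theorem~\ref{thm-ulam} with depth close to $2\sqrt N$. The range in
between corresponds to the lower tail of $\Delta_n$.

\begin{problem}
Determine $\lim n^{-1}\ln(F_{n,k}/F_n)$ for $k\sim x\sqrt N$, where $0<x<2$.
\end{problem}

\end{document}
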